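\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[colorlinks,citecolor=red]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Parabolic measure on moving boundaries]{Parabolic measure on moving boundaries for divergence form equations with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the parabolic measure of operators
$$\partial_t+\cL,\qquad \cL:=-\dv A(X,t)\nabla,$$
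in open subsets of $\R^{n+2}$, $n\geq1$. The matrix $A$ is real, bounded and uniformly elliptic. It need not be symmetric, and it is merely measurable in all the spatial variables. On a boundary at rest the parabolic measure of such an operator can be singular, and the known positive results restrict $A$ in the direction transversal to the boundary. We show that no such restriction is needed where the boundary moves. If $A$ is square Dini continuous in time then, on an arbitrary open set, parabolic measure and surface measure have the same null sets on the part of the boundary which has finite, non-zero normal speed (Theorem \ref{th1}). For time-independent $A$, and for rough fronts whose speed lies between two positive constants, we prove reverse H\"older inequalities for the time-averaged Poisson kernel (Theorem \ref{th2}) and we solve the Dirichlet problem with data in $L^q$ for large $q$ (Theorem \ref{th3}). These estimates are scale-invariant in the Euclidean geometry of space-time, and their counterpart on parabolic cubes is false.

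\medskip

\noindent 2020 {\em Mathematics Subject Classification: 35K20, 31B25, 35R37, 42B37.}

\medskip

\noindent {\it Keywords and phrases: parabolic measure, measurable coefficients, moving boundary, reverse H\"older inequality, Dirichlet problem, coarse-graining.}
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

This paper concerns the Dirichlet problem, and the absolute continuity of parabolic measure, for equations
\begin{equation}\label{eq}
\cH u:=(\partial_t+\cL)u=0,\qquad \cL:=-\dv A(X,t)\nabla,
\end{equation}
in open subsets of $\R^{n+2}=\{(X,t)\in\R^{n+1}\times\R\}$, $n\geq1$. Here $A$ is a real, Borel measurable $(n+1)\times(n+1)$ matrix, not necessarily symmetric, and there is $\Lambda\geq1$ such that
\begin{equation}\label{ell}
\Lambda^{-1}|\xi|^2\leq A(X,t)\xi\cdot\xi,\qquad |A(X,t)\xi|\leq\Lambda|\xi|
\end{equation}
for all $\xi$ and $(X,t)$. No other assumption is made about the dependence on $X$. In time we assume that
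\begin{equation}\label{dini}
|A(X,t)-A(X,s)|\leq\varpi(|t-s|),\qquad \int_0^1\varpi(r)^2\,\frac{dr}r<\infty,
\end{equation}
where $\varpi$ is bounded and non-decreasing. For the quantitative results we assume that
\begin{equation}\label{aut}
A(X,t)=A(X).
\end{equation}

Castro, Nystr\"om and Sande \cite{CNS} considered \eqref{eq} in the half-space $\R^{n+2}_+=\{x_{n+1}>0\}$ under two structural assumptions: $A$ is independent of $t$, and $A$ is independent of $x_{n+1}$. For real symmetric $A$ they proved a reverse H\"older inequality for the Poisson kernel, and they proposed to investigate how far the structural assumptions can be relaxed. Auscher, Egert and Nystr\"om \cite{AEN1} removed the symmetry and the first assumption. The second assumption cannot simply be dropped, because of the singular elliptic measures constructed in \cite{CFK} and \cite{MM}.

We prove that this obstruction is a feature of boundaries at rest. If the boundary moves, however slowly, then the time direction is transversal to it, and regularity of $A$ in time can replace all assumptions on $A$ in space. For example, for every $A$ satisfying \eqref{ell} and \eqref{aut}, and for every $v\neq0$, the parabolic measure of $\{x_{n+1}>vt\}$ is absolutely continuous. For $v=0$ it can be singular.

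\subsection{Notation}
We put $d:=n+1$ and write $X=(x,\lambda)\in\R^n\times\R$. The unit vector in the direction of $\lambda$ is denoted by $e$. The operators $\nabla=(\nabla_{||},\partial_\lambda)$ and $\dv$ act in $X$. All balls are Euclidean, $|E|$ is the Lebesgue measure of $E$, and $\sigma$ is the $d$-dimensional Euclidean Hausdorff measure in $\R^{n+2}$. The letter $c$ stands for a constant, $1\leq c<\infty$, which may change from line to line. Unless we say otherwise it depends only on $n$, $\Lambda$ and the constant $M$ in \eqref{front} below.

\subsection{Parabolic measure}
Let $\Omega\subset\R^{n+2}$ be open. We let $\omega^P$ denote the parabolic measure for $\cH$ and $\Omega$ with pole at $P\in\Omega$, see Section \ref{sec2}. Since $\omega^P$ only sees the past of $P$, it is natural to consider all poles together. We call a Borel set $E\subset\partial\Omega$ \emph{null} for $\cH$ and $\Omega$ if $\omega^P(E)=0$ for every $P\in\Omega$.

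\subsection{Moving boundaries and fronts}
The \emph{moving part} $\partial_m\Omega$ of the boundary consists of the points $Z\in\partial\Omega$ for which there is a unit vector $\nu=(\nu',\nu_t)\in\R^d\times\R$, with $\nu'\neq0$ and $\nu_t\neq0$, having the following property. For every $\epsilon>0$, and all $W$ sufficiently close to $Z$,
\begin{align*}
(W-Z)\cdot\nu>\epsilon|W-Z|&\ \Longrightarrow\ W\in\Omega,\\
(W-Z)\cdot\nu<-\epsilon|W-Z|&\ \Longrightarrow\ W\notin\Omega.
\end{align*}
Thus $\partial\Omega$ has a tangent plane at $Z$, and its normal speed $|\nu_t|/|\nu'|$ is finite and non-zero.

By a \emph{front domain} with constant $M\geq1$ we mean a set
$$\Omega=\{(X,t)\in\R^{n+2}:\ \rho(X)<\pm t\},$$
with a fixed choice of sign, where $\rho:\R^d\to\R$ satisfies
\begin{equation}\label{front}
\begin{aligned}
(i)\quad&|\rho(X)-\rho(Y)|\leq M|X-Y|,\\
(ii)\quad&\max_{|X-Y|\leq r}\rho(X)\geq\rho(Y)+r/M,\qquad 0<r\leq1,
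\end{aligned}
\end{equation}
for all $X,Y\in\R^d$. The domain expands if the sign is $+$ and contracts if the sign is $-$. Conditions $(i)$ and $(ii)$ express that the speed of the front is at least $1/M$ and at most $M$. Every Lipschitz graph domain $\{\lambda>\psi(x,t)\}$ with $\partial_t\psi\geq v>0$, or with $\partial_t\psi\leq-v<0$, is a front domain. In general the time slices need not be bounded by graphs, and their topology may change. For instance, $\rho$ can be a component of any bi-Lipschitz map of $\R^d$, or $\rho(X)=|x_1|-|x_2|$.

For a front domain we identify $\partial\Omega$ with $\R^d$ through $Y\mapsto(Y,\pm\rho(Y))$. Then $\sigma$ is comparable to Lebesgue measure. For $Y\in\R^d$ and $s,r>0$ we let
\begin{equation}\label{mu}
Y_s:=(Y,\pm(\rho(Y)+s))\in\Omega,\qquad \mu_r^Y:=\frac1r\int_0^\infty\exp(-s/r)\,\omega^{Y_s}\,ds.
\end{equation}
Thus $\mu_r^Y$ is parabolic measure with the pole averaged over a time of order $r$. Given a function $u$ on $\Omega$ we let
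$$N_\ast u(Y):=\sup_{0<r\leq1}\frac1r\int_0^r|u(Y_s)|\,ds.$$

\subsection{Statement of main results}
We prove the following three theorems.

\begin{theorem}\label{th1}
Assume that $A$ satisfies \eqref{ell} and \eqref{dini}. Let $\Omega\subset\R^{n+2}$ be any open set and let $E\subset\partial_m\Omega$ be a Borel set. Then $\omega^P(E)=0$ for all $P\in\Omega$ if and only if $\sigma(E)=0$.
\end{theorem}

\begin{theorem}\label{th2}
Assume that $A$ satisfies \eqref{ell} and \eqref{aut}, and let $\Omega$ be a front domain with constant $M$. Then a Borel set $E\subset\partial\Omega$ is null if and only if $\sigma(E)=0$. Furthermore, there are $p>1$ and $c$, depending only on $n$, $\Lambda$ and $M$, such that the following holds. For every $P\in\Omega$ the Poisson kernel $K(P,Z):=d\omega^P/dZ$ belongs to $L^p(\R^d)$. If $Y\in\R^d$ and $0<r\leq1$, then the density $K_r(Y,\cdot)$ of $\mu_r^Y$ satisfies
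\begin{equation}\label{rh}
\begin{aligned}
(i)\quad&\Bigl(\fint_BK_r(Y,Z)^p\,dZ\Bigr)^{1/p}\leq c\fint_{2B}K_r(Y,Z)\,dZ,\\
(ii)\quad&\int_{\R^d}K_r(Y,Z)^p\,dZ\leq c\,r^{d(1-p)},
\end{aligned}
\end{equation}
where $B\subset\R^d$ is any ball of radius at most $r$.
\end{theorem}

\begin{theorem}\label{th3}
Under the assumptions of Theorem \ref{th2} there is $q_0=q_0(n,\Lambda,M)<\infty$ with the following property. If $q_0<q<\infty$ and $f\in L^q(\R^d)$, then $u(P):=\int f\,d\omega^P$ solves $\cH u=0$ in $\Omega$,
$$\|N_\ast u\|_q\leq c(n,\Lambda,M,q)\|f\|_q,$$
and
$$\lim_{r\to0}\frac1r\int_0^r|u(Y_s)-f(Y)|\,ds=0\quad\mbox{for almost every }Y\in\R^d.$$
\end{theorem}

Instead of moving the boundary one can move the medium. This gives a result in the setting of \cite{CNS}.

\begin{corollary}\label{cor}
Assume that $A$ satisfies \eqref{ell}, and that $A(X+tv,t)$ satisfies \eqref{dini} for some $v\in\R^d$ with $v_{n+1}\neq0$. Then a Borel subset of $\partial\R^{n+2}_+$ is null for $\cH$ and $\R^{n+2}_+$ if and only if it has measure zero with respect to $dxdt$.
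\end{corollary}

Coefficients which are constant in a transversal spatial direction are covered, after a linear change of variables, by \cite{AEN1}. Together the two results show that the parabolic measure of $\R^{n+2}_+$ is absolutely continuous as soon as $A$ is constant along one direction of $\R^{n+2}$ which is not tangent to the boundary.

\begin{remark}\label{sharp}
The following points are justified in subsection \ref{secsharp}.
\begin{enumerate}
\item[(a)] Theorem \ref{th1} fails if points with $\nu_t=0$ are admitted, even under \eqref{aut}.
\item[(b)] Theorem \ref{th1} fails for $\Omega=\{\lambda>t\}$ if \eqref{dini} is weakened to uniform continuity in time.
\item[(c)] The estimate in \cite{CNS} is of the form $\int_QK(P_Q,\cdot)^p\,dxdt\leq c|Q|^{1-p}$, where $Q$ is a parabolic cube and $P_Q$ is an associated corkscrew point. In the setting of Theorem \ref{th2} no such estimate holds with $p>1$ and $c$ depending only on $n$, $\Lambda$ and $M$.
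\end{enumerate}
We make no claim about boundary points of infinite speed, $\nu'=0$, and we do not determine the best exponent $p$. In particular we do not claim that $p=2$ when $A$ is symmetric. The proofs use positivity and do not apply to complex coefficients.
\end{remark}

We next compare the results with earlier work. Dahlberg's theorem \cite{D} was extended to symmetric, transversally independent elliptic operators in \cite{JK}, and to non-symmetric ones in \cite{KKPT} and \cite{HKMP}. Transversal independence can be relaxed to a square Dini condition \cite{FJK} or to a Carleson measure condition \cite{FKP}, and it can be exchanged for a Carleson measure condition on $\nabla A$ \cite{KP}. For the heat equation, Lipschitz cylinders were treated in \cite{FS}. Time-varying domains were studied in \cite{KW}, \cite{LM} and \cite{HL}, and recently in \cite{BEFS}. In those papers the motion of the boundary is the difficulty, and the aim is to find how irregular it may be.

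For parabolic operators with transversally independent coefficients, the theory begun in \cite{CNS} was developed further in \cite{AEN1}, \cite{AEN2} and \cite{DPU}. Its limits appear in the recent counterexamples to $L^2$-solvability for time-dependent symmetric coefficients \cite{X} and to solvability of the elliptic Neumann problem \cite{M}. Spatially periodic coefficients, subject to a transversal square Dini condition, are treated in \cite{N2}.

All the positive results just mentioned impose a condition on $A$ in a transversal spatial direction. That monotonicity of the domain in time can be exploited through differences in $t$ is a classical idea, used for $L^2$-regularity with symmetric operators in, for example, \cite{S}. We are not aware of earlier results on parabolic measure of the kind stated above.

\subsection{Proofs and organization of the paper}
Section \ref{sec2} collects standard facts. In Section \ref{sec3} we associate to an arbitrary measurable matrix $A(X)$, and to each dyadic cube, an effective flux vector. We show that both the errors and the variation of these vectors between scales are square summable. The quantities used there, and the way in which the Caccioppoli inequality is combined with a multiscale Poincar\'e inequality, come from quantitative stochastic homogenization, see \cite{AKM} and \cite{AK}. In our case the only randomness is the position of the dyadic grid.

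The resulting square function lives on $\R^d\times(0,\infty)$. This is also the shape of a front domain, with the time elapsed since the passage of the front acting as the scale. In Section \ref{sec4} we use this observation to estimate the logarithm of a positive solution in a moving half-space. Tangential terms are handled by an integration by parts taken from \cite{KP}.

In Section \ref{sec5} we inscribe a moving graph in a general front, in the spirit of \cite{DJ}. We deduce that a set which nearly fills a ball has substantial time-averaged parabolic measure. That such lower bounds can lead to reverse H\"older inequalities is known from \cite{BL}. In Section \ref{sec6} we obtain this implication, and Theorems \ref{th2} and \ref{th3}, from the maximum principle and translations in time. In Section \ref{sec7} we prove Theorem \ref{th1} and Corollary \ref{cor}, using a perturbation lemma of the type found in \cite{FJK}, \cite{FKP} and \cite{N1}.

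\section{Preliminaries}\label{sec2}

\subsection{Weak solutions}
Solutions to \eqref{eq} are weak solutions with $u,\nabla u\in L^2_{\rm loc}$. They are locally H\"older continuous, and non-negative solutions satisfy the Harnack inequality, see \cite{Mo} and \cite{A}. If \eqref{aut} holds, then also $\partial_tu\in L^2_{\rm loc}$. This follows by applying the energy estimates in \cite[Section 2]{CNS} to mollifications of $u$ in time.

\subsection{The associated diffusion}
The fundamental solution of $\cH$ is continuous off the diagonal and satisfies two-sided Gaussian bounds \cite{A}. It is therefore the transition density of a strong Markov process with continuous paths, which runs backwards in time. The measure $\omega^P$ is the distribution of the first exit point from $\Omega$ of the path started at $P$. Its total mass is at most one, and it agrees with the measure given by the Perron--Wiener method. We use the following standard properties.
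\begin{enumerate}
\item[(P1)] If $f$ is a bounded Borel function, then $P\mapsto\int f\,d\omega^P$ is a solution in $\Omega$. It depends only on the operator inside $\Omega$.
\item[(P2)] If $U\geq0$ is a solution in a neighbourhood of $\overline\Omega$, then $\int U\,d\omega^P\leq U(P)$.
\item[(P3)] The probability that the path travels a distance $R$ within time $T$ is at most $c\exp(-R^2/(cT))$.
\item[(P4)] If $|X-X'|\leq ar$, then the path started at $(X,t)$ is in $B(X',r/a)$ at time $t-r^2$ with probability at least $1/c$, where $c=c(n,\Lambda,a)$.
\end{enumerate}

The next lemma shows in particular that being null is a local property.

\begin{lemma}\label{local}
Let $\Omega$, $\Omega'$ and $V$ be open sets with $\Omega\cap V\subset\Omega'$, and let $\cH$, $\cH'$ be operators which agree in $\Omega\cap V$. If $E\subset V\cap\partial\Omega\cap\partial\Omega'$ is null for $\cH'$ and $\Omega'$, then $E$ is null for $\cH$ and $\Omega$.
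\end{lemma}

\begin{proof}
A path which leaves $\Omega\cap V$ at a point of $E$ also leaves $\Omega'$ at that point. Hence $E$ is null for $\cH'$ and $\Omega\cap V$, and so for $\cH$ and $\Omega\cap V$. A path which leaves $\Omega$ at a point of $E$ stays in $\Omega\cap V$ from some rational time until its exit. By the Markov property this event has probability zero.
\end{proof}

\subsection{Decay of parabolic measure on fronts}

\begin{lemma}\label{tail}
Let $\Omega$ be a front domain. There is $\alpha=\alpha(n,\Lambda,M)\in(0,1)$ such that, for $Y\in\R^d$ and $s>0$,
\begin{align*}
(i)\quad&\omega^{Y_s}(B(Y,R))\geq1-c(s/R)^\alpha,&&0<R\leq1,\\
(ii)\quad&\omega^{Y_s}(\R^d\setminus B(Y,R))\leq c(s/R)^\alpha,&&0<R<\infty.
\end{align*}
In particular, if $f$ is bounded and continuous, then $\int f\,d\omega^{Y_s}\to f(Y)$ as $s\to0$.
\end{lemma}

\begin{proof}
Write $Y_s=(Y,t)$ and let $C_r:=\overline{B(Y,r)}\times[t-r^2,t]$. Suppose that $s\leq r\leq1/(4M)$. By \eqref{front} there is $Y'$, $|Y'-Y|\leq4Mr$, such that $\rho\geq\rho(Y)+3r$ on $B(Y',r/M)$. Hence $B(Y',r/M)\times[t-2r^2,t]$ does not meet $\Omega$. By (P3) and (P4) there is a constant $a>1$ such that a path started in $C_r\cap\Omega$ leaves $\Omega$ before it leaves $C_{ar}$, with probability at least $1/c$. We use this for $r=s,as,a^2s,\dots$, and $(i)$ follows from the strong Markov property.

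For $R\leq1$, $(ii)$ follows from $(i)$, and for $s>R$ it is trivial. Let $R>1$ and $s\leq R$. A path which exits at a point $Z$ with $2^jR\leq|Z-Y|<2^{j+1}R$ has run for a time at most $s+|\rho(Z)-\rho(Y)|\leq c2^jR$. By (P3) the left hand side of $(ii)$ is at most $c\exp(-R/c)$. By $(i)$ it is also at most $cs^\alpha$. The geometric mean of these two bounds gives $(ii)$, after we replace $\alpha$ by $\alpha/2$.
\end{proof}

\section{A square function estimate for coarse-grained coefficients}\label{sec3}

In this section $A=A(X)$ satisfies \eqref{ell} and is periodic with respect to $\mathbb Z^d$. We write $\|\cdot\|_2$ for the $L^2$-norm over one period. Given $z\in\R^d$ and $k\geq0$ we let $\cD_k$ be the family of cubes $z+2^{-k}(j+[0,1)^d)$, $j\in\mathbb Z^d$. We put $\cD:=\bigcup_{k\geq0}\cD_k$, and $l(Q)$ denotes the side length of $Q$. If $\{a_Q\}$ is a family of constants, or of functions on the cubes, then
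$$a_k:=\sum_{Q\in\cD_k}a_Q1_Q.$$

For a cube $Q$ we let $\chi_Q\in W_0^{1,2}(Q)$ be the solution to $\dv A^T(e+\nabla\chi_Q)=0$ in $Q$. By the energy estimate, and the maximum principle applied to $\lambda+\chi_Q$,
\begin{equation}\label{corr}
\|\nabla\chi_Q\|_{L^2(Q)}\leq c|Q|^{1/2},\qquad|\chi_Q|\leq l(Q).
\end{equation}
We prove the following two lemmas.

\begin{lemma}\label{coarse}
There are $z\in\R^d$, and periodic families of vectors $b_Q\in\R^d$ and numbers $\alpha_Q\geq0$, $Q\in\cD$, such that
\begin{align*}
(i)\quad&|b_Q|+\alpha_Q\leq c,\qquad b_Q\cdot e\geq\Lambda^{-1},\\
(ii)\quad&\Bigl|\int_Q\bigl(A^T(e+\nabla\chi_Q)-b_Q\bigr)\cdot\nabla w\,dX\Bigr|\leq c\,\alpha_Q|Q|^{1/2}\|\nabla w\|_{L^2(Q)},\\
(iii)\quad&\sum_{k\geq0}\bigl(\|\alpha_k\|_2^2+\|b_{k+1}-b_k\|_2^2\bigr)\leq c,
\end{align*}
whenever $w\in W^{1,2}(Q)$. The constant $c$ depends only on $n$ and $\Lambda$.
\end{lemma}

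\begin{lemma}\label{neigh}
Let $a\geq1$. Write $Q'\sim Q$ if $a^{-1}\leq l(Q')/l(Q)\leq a$ and $\operatorname{dist}(Q,Q')\leq a\,l(Q)$, and put
$$\gamma_Q:=\alpha_Q+\max_{Q'\sim Q}|b_{Q'}-b_Q|.$$
Then $\sum_{k\geq0}\|\gamma_k\|_2^2\leq c(n,\Lambda,a)$.
\end{lemma}

\subsection{Proof of Lemma \ref{coarse}}
Let $A_s:=(A+A^T)/2$ and give $L^2(Q,\R^d)$ the inner product
$$\langle F,G\rangle_Q:=\fint_QA_sF\cdot G\,dX.$$
Let $\Pi_Q$ be the orthogonal projection onto the closed subspace
$$\{\nabla v:\ v\in W^{1,2}(Q),\ \cL v=0\mbox{ in }Q\}.$$
Put $F_0:=A_s^{-1}A^Te$ and $F_i:=A_s^{-1}e_i$ for $1\leq i\leq d$, where $\{e_i\}$ is the standard basis. Then
$$\langle F_0,\nabla v\rangle_Q=\fint_Qe\cdot A\nabla v,\qquad\langle F_i,\nabla v\rangle_Q=\fint_Q\partial_iv.$$
Let $G_Q$ be the Gram matrix of $\Pi_QF_0,\dots,\Pi_QF_d$, so that $0\leq G_Q\leq c$.

Given $\xi\in\R^d$, let $v_\xi$ solve $\cL v_\xi=0$ in $Q$ with boundary values $\xi\cdot X$. Then $\fint_Q\nabla v_\xi=\xi$ and $\fint_Q|\nabla v_\xi|^2\leq c|\xi|^2$. By pairing $\sum_{i\geq1}\xi_i\Pi_QF_i$ with $\nabla v_\xi$ we see that the block of $G_Q$ with indices $i,j\geq1$ is bounded from below by $1/c$. There is therefore a unique $b_Q\in\R^d$ for which
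$$g_Q:=\Pi_QF_0-\sum_{i=1}^d(b_Q)_i\,\Pi_QF_i$$
is orthogonal to $\Pi_QF_1,\dots,\Pi_QF_d$. The vector $b_Q$ is a bounded Lipschitz function of $G_Q$, with constants depending only on $n$ and $\Lambda$. We let $\alpha_Q:=\langle g_Q,g_Q\rangle_Q^{1/2}\leq c$. The orthogonality means that
\begin{equation}\label{mean}
\int_Qg_Q\,dX=0.
\end{equation}

\smallskip

\noindent\emph{Step 1: proof of $(ii)$.} Write $w=v+w_0$, where $\cL v=0$ and $w_0\in W_0^{1,2}(Q)$. Then $\|\nabla v\|_{L^2(Q)}\leq c\|\nabla w\|_{L^2(Q)}$. The integral in $(ii)$ vanishes for $w_0$, by the definition of $\chi_Q$. Since $\int_QA\nabla v\cdot\nabla\chi_Q=0$, the integral for $v$ equals $|Q|\langle g_Q,\nabla v\rangle_Q$. This proves $(ii)$.

\smallskip

\noindent\emph{Step 2: increments between scales.} We claim that, for every $z$,
\begin{equation}\label{incr}
\sum_{k\geq0}\bigl(\|b_{k+1}-b_k\|_2^2+\|g_{k+1}-g_k\|_2^2\bigr)\leq c.
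\end{equation}
Let $\Pi_k$ act on periodic vector fields as $\Pi_Q$ on each $Q\in\cD_k$. A solution in a cube is a solution in each of its children. Hence the $\Pi_k$ form an increasing sequence of orthogonal projections, and
\begin{equation}\label{proj}
\sum_{k\geq0}\|(\Pi_{k+1}-\Pi_k)F_i\|_2^2\leq c,\qquad0\leq i\leq d.
\end{equation}
Let $\xi\in\R^{d+1}$ be a unit vector and put $h_k:=G_k\xi\cdot\xi$. Then $0\leq h_k\leq c$, and the same monotonicity gives $\int_Qh_k\leq\int_Qh_{k+1}$ for $Q\in\cD_k$. Therefore $\int h_k(h_{k+1}-h_k)\geq0$, that is,
$$\|h_{k+1}-h_k\|_2^2\leq\|h_{k+1}\|_2^2-\|h_k\|_2^2.$$
Summing in $k$ and polarizing in $\xi$ we get $\sum_k\|G_{k+1}-G_k\|_2^2\leq c$. This gives the first half of \eqref{incr}. Next,
$$g_{k+1}-g_k=(\Pi_{k+1}-\Pi_k)F_0-\sum_{i=1}^d(b_k)_i(\Pi_{k+1}-\Pi_k)F_i-\sum_{i=1}^d(b_{k+1}-b_k)_i\,\Pi_{k+1}F_i.$$
On each $Q\in\cD_{k+1}$ the vector $b_{k+1}-b_k$ is constant and $\fint_Q|\Pi_QF_i|^2\leq c$. Together with \eqref{proj} this gives the second half of \eqref{incr}.

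\smallskip

\noindent\emph{Step 3: the choice of $z$.} Let $m\geq2$ be an integer to be fixed. Given $Q\in\cD_k$, write $g_Q=\nabla v$ with $\cL v=0$ and $\int_Qv=0$. Using Bogovski\u{\i}'s right inverse of the divergence, we find $H\in W_0^{1,2}(Q,\R^d)$ with
$$\dv H=v,\qquad l(Q)^{-1}\|H\|_{L^2(Q)}+\|\nabla H\|_{L^2(Q)}\leq c\|v\|_{L^2(Q)}.$$
Let $\bar H$ be obtained from $H$ by averaging over the cubes of $\cD_{k+m}$. By \eqref{mean},
$$\int_Qv^2=-\int_Q(g_k-g_{k+m})\cdot H-\int_Qg_{k+m}\cdot(H-\bar H).$$
The Poincar\'e inequality gives $\|H-\bar H\|_{L^2(Q)}\leq c2^{-m}l(Q)\|v\|_{L^2(Q)}$. Hence, by the Caccioppoli inequality,
$$\|g_k\|_{L^2(\frac12Q)}\leq\frac c{l(Q)}\|v\|_{L^2(Q)}\leq c\|g_k-g_{k+m}\|_{L^2(Q)}+c2^{-m}\|g_{k+m}\|_{L^2(Q)}.$$
Let $O_k$ be the union of the concentric half cubes $\frac12Q$, $Q\in\cD_k$. We replace $g_k$ by $g_{k+m}$ on the left, square, and sum over $Q$. This gives
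\begin{equation}\label{absorb}
\|g_{k+m}1_{O_k}\|_2^2\leq c\|g_k-g_{k+m}\|_2^2+c4^{-m}\|g_{k+m}\|_2^2,
\end{equation}
with $c$ independent of $m$.

Let $\mathbb E$ denote the average over $z\in[0,1)^d$. The terms in \eqref{absorb} are continuous functions of $z$, because translations of $A$ are continuous in $L^2_{\rm loc}$. Replacing $z$ by $z+2^{-k-m}j$, $j\in\{0,\dots,2^m-1\}^d$, does not change $g_{k+m}$. A given point belongs to $O_k$ for exactly the fraction $2^{-d}$ of these $j$. Thus
$$\mathbb E\|g_{k+m}1_{O_k}\|_2^2=2^{-d}\,\mathbb E\|g_{k+m}\|_2^2.$$
We now fix $m=m(n,\Lambda)$ so large that the last term in \eqref{absorb} can be absorbed after averaging. We sum in $k$, using \eqref{incr} and the bound $\|g_k\|_2\leq c$ for $k<m$, and obtain $\mathbb E\sum_k\|g_k\|_2^2\leq c$. Since $\|\alpha_k\|_2\leq c\|g_k\|_2$, there is a $z$ for which $(iii)$ holds.

\smallskip

\noindent\emph{Step 4: the lower bound in $(i)$.} Testing $\cL v_e=0$ with $v_e-\lambda$ gives
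$$\fint_Qe\cdot A\nabla v_e=\fint_QA\nabla v_e\cdot\nabla v_e\geq\Lambda^{-1}.$$
Hence $b_Q\cdot e\geq\Lambda^{-1}-\langle g_Q,\nabla v_e\rangle_Q\geq\Lambda^{-1}-c\alpha_Q$. We replace $b_Q$ by the nearest point of the half-space $\{b:b\cdot e\geq\Lambda^{-1}\}$. This map is $1$-Lipschitz and moves $b_Q$ by at most $c\alpha_Q$. So $(ii)$ and $(iii)$ remain true, and $(i)$ holds.\qed

\subsection{Proof of Lemma \ref{neigh}}
Here constants may depend on $a$. The function $b_0$ is constant, and $d_j:=b_j-b_{j-1}$ is constant on the cubes of $\cD_j$. If $|y|\leq c2^{-k}$ and $j\leq k$, it follows that $\|d_j(\cdot+y)-d_j\|_2^2\leq c2^{j-k}\|d_j\|_2^2$. By Young's inequality for sequences,
$$\sum_k\sup_{|y|\leq c2^{-k}}\|b_k(\cdot+y)-b_k\|_2^2\leq c\sum_k\Bigl(\sum_{j\leq k}2^{(j-k)/2}\|d_j\|_2\Bigr)^2\leq c.$$
If $Q'\sim Q$, then $b_{Q'}-b_Q$ is the sum of a bounded number of differences between a cube and its parent, and of one difference between two nearby cubes of the same generation. The lemma therefore follows from the last display and Lemma \ref{coarse} $(iii)$.\qed

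\section{A logarithmic estimate in a moving half-space}\label{sec4}

Let $D:=\{(x,\lambda,t):\lambda<t\}$ and $\delta:=t-\lambda$. We consider the equation
\begin{equation}\label{model}
\kappa\,m(X)\,\partial_tu=\dv A(X)\nabla u,
\end{equation}
where $A$ satisfies \eqref{ell}, $m$ is measurable with $0\leq m\leq\Lambda$, and $\kappa\in[-1,1]$. The following lemma is the main estimate of the paper.

\begin{lemma}\label{log}
Let $O\subset\R^{n+2}$ be an open box with sides parallel to the axes and of length at most one, and let $0\leq\varphi\in C_0^\infty(O)$. Suppose that $u$ solves \eqref{model} in $D\cap O$, that $\nabla u,\partial_tu\in L^2(D\cap O)$, and that $\exp(-L)\leq u\leq1$. Then $w:=-\log u$ satisfies
$$\iint_Dw\,\partial_\lambda(\varphi^2)\,dXdt\leq\iint_{\partial D}w\,\varphi^2\,dxdt+c_1(1+|\kappa|L),$$
where $c_1$ depends only on $n$, $\Lambda$, $O$ and $\varphi$.
\end{lemma}

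\begin{proof}
In this proof constants may depend on $O$ and $\varphi$, and double integrals are taken over $D\cap O$. After changing $A$ outside the projection of $O$ we can assume that it is periodic. Let $\cD$, $b_Q$ and $\alpha_Q$ be as in Lemma \ref{coarse}. Fix $\tilde\varphi\in C_0^\infty(O)$ equal to one in a neighbourhood of $\supp\varphi$, and let
$$\cE:=\iint\varphi^2\delta|\nabla w|^2,\qquad\cE_0:=\iint\tilde\varphi^2\delta^2|\nabla w|^2.$$
Both quantities are finite.

Suppose that $\Psi$ is bounded, that $\nabla\Psi\in L^2$, and that $\Psi(\cdot,t)$ belongs to $W_0^{1,2}$ of the time slice of $D\cap O$ for almost every $t$. Testing \eqref{model} with $\Psi/u$ on each slice gives
\begin{equation}\label{test}
\iint\Psi\,A\nabla w\cdot\nabla w=-\iint A\nabla w\cdot\nabla\Psi-\kappa\iint m\,\Psi\,\partial_tw.
\end{equation}
We first take $\Psi=\tilde\varphi^2\delta^2$ and integrate by parts in $t$ in the last term. As $0\leq w\leq L$, we find that
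\begin{equation}\label{e0}
\cE_0\leq c(1+|\kappa|L).
\end{equation}

\smallskip

\noindent\emph{Step 1: Whitney boxes.} Let $N\geq2$. For $Q\in\cD_k$, $k\geq1$, with parent $\hat Q$, put
$$\lambda_Q:=\sup_Q\lambda,\qquad I_Q:=\bigl[\lambda_Q+Nl(Q),\ \lambda_{\hat Q}+Nl(\hat Q)\bigr).$$
For fixed $X$ the intervals $I_Q$ with $Q\ni X$ are disjoint and cover $(\lambda,\lambda+N)$. The sets $Q\times I_Q$ are therefore disjoint and cover $\{0<\delta<N\}$. Moreover
$$|I_Q|\leq(N+1)l(Q),\qquad Nl(Q)\leq\delta\leq(2N+2)l(Q)\ \mbox{ on }Q\times I_Q.$$
We fix $N$ so large that $\delta<N$ on $O$, and that $\tilde\varphi=1$ on $Q\times\{t\}$ whenever $t\in I_Q$ and $Q\times\{t\}$ meets $\supp\varphi$.

Let $\tilde b_k$ be the convolution of $b_k$ with a standard non-negative mollifier at scale $2^{-k}$. Let $\{\vartheta_k\}_{k\geq0}$ be a smooth partition of unity on $(0,\infty)$ such that $|\vartheta_k'|\leq c2^k$, $\supp\vartheta_0\subset[1/2,\infty)$, and $\supp\vartheta_k\subset[2^{-k-1},2^{-k+1}]$ for $k\geq1$. We define
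$$b(X,t):=\sum_{k\geq0}\vartheta_k(\delta)\,\tilde b_k(X).$$
On $Q\times I_Q$ this is a convex combination of vectors $b_{Q'}$ with $Q'\sim Q$, if the constant $a$ in Lemma \ref{neigh} is large enough in terms of $N$. Let $\gamma:=\gamma_Q$ on $Q\times I_Q$. Then $|b|+\gamma\leq c$, $b\cdot e\geq\Lambda^{-1}$, and
\begin{equation}\label{bsmooth}
|b-b_Q|+\delta|\nabla b|+\delta|\partial_tb|\leq c\gamma\quad\mbox{on }Q\times I_Q.
\end{equation}
We introduce
$$g:=\frac{\varphi^2}{b\cdot e},\qquad\beta:=gb-\varphi^2e.$$
The last component of $\beta$ is zero, and we regard $\beta$ as a vector in $\R^n$. By \eqref{bsmooth} we have $\delta(|\nabla g|+|\nabla\beta|)\leq c\varphi(\delta+\gamma)$. By Lemma \ref{neigh} we have $\iint\gamma^2/\delta\leq c$. Hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{harmless}
\iint\delta\bigl(|\nabla g|+|\nabla\beta|\bigr)|\nabla w|\leq c\,\cE^{1/2}.
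\end{equation}

\smallskip

\noindent\emph{Step 2: the test function.} Let $\chi(X,t):=\chi_Q(X)$ on $Q\times I_Q$, and put
$$\Psi:=g\,(\delta-\chi).$$
By \eqref{corr} we have $|\chi|\leq\delta/2$ and $\nabla\chi\in L^2(D\cap O)$. Thus $\Psi$ is admissible in \eqref{test}, and it is comparable to $\varphi^2\delta$.

Fix $X$ and extend $\Psi(X,\cdot)$ by zero. On each interval $I_Q$ we have $|\partial_t\Psi|\leq c$, by \eqref{bsmooth}. The jumps at the endpoints of $I_Q$ are at most $c\,l(Q)$. The total variation of $\Psi(X,\cdot)$ is therefore at most $c$, and $|\int\Psi\,\partial_tw\,dt|\leq cL$ for almost every $X$. Since
$$-\nabla\Psi=g\,(e+\nabla\chi)-(\delta-\chi)\nabla g,$$
we deduce from \eqref{test} and \eqref{harmless} that
\begin{equation}\label{s2}
c^{-1}\cE\leq\iint g\,A^T(e+\nabla\chi)\cdot\nabla w+c\,\cE^{1/2}+c|\kappa|L.
\end{equation}

\smallskip

\noindent\emph{Step 3: replacing the flux by $b$.} Let $t\in I_Q$ be such that $Q\times\{t\}$ meets $\supp\varphi$. Put
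$$V_Q:=A^T(e+\nabla\chi_Q)-b_Q,\qquad\underline g:=\inf_Qg(\cdot,t).$$
Then $\|V_Q\|_{L^2(Q)}\leq c|Q|^{1/2}$. On $Q$ we have $\underline g\leq c\varphi$ and, by \eqref{bsmooth}, $|g-\underline g|\leq c(\gamma_Q\varphi+\delta)$. We write
$$g\bigl(A^T(e+\nabla\chi)-b\bigr)=\underline g\,V_Q+(g-\underline g)V_Q+g(b_Q-b)$$
and apply Lemma \ref{coarse} $(ii)$ to the first term. This gives
$$\Bigl|\int_Qg\bigl(A^T(e+\nabla\chi)-b\bigr)\cdot\nabla w\,dX\Bigr|\leq c|Q|^{1/2}\bigl(\gamma_Q\|\varphi\nabla w\|_{L^2(Q)}+\|\tilde\varphi\,\delta\nabla w\|_{L^2(Q)}\bigr).$$
For the cubes which occur we have $\sum\gamma_Q^2|Q||I_Q|/l(Q)\leq c$, by Lemma \ref{neigh}, and $\sum|Q||I_Q|\leq c$. We integrate over $t\in I_Q$, sum over $Q$ and use the Cauchy--Schwarz inequality, to obtain
\begin{equation}\label{s3}
\Bigl|\iint g\bigl(A^T(e+\nabla\chi)-b\bigr)\cdot\nabla w\Bigr|\leq c\,\cE^{1/2}+c\,\cE_0^{1/2}.
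\end{equation}

\smallskip

\noindent\emph{Step 4: the tangential part.} We have $gb\cdot\nabla w=\varphi^2\partial_\lambda w+\beta\cdot\nabla_{||}w$. For fixed $t$ the field $\delta\beta$ is Lipschitz and vanishes on the boundary of the time slice of $D\cap O$. Therefore
$$\int\partial_\lambda(\delta\beta)\cdot\nabla_{||}w\,dX=\int\bigl(\nabla_{||}\cdot(\delta\beta)\bigr)\,\partial_\lambda w\,dX.$$
Indeed, for smooth compactly supported fields this follows by integrating by parts twice, and the identity extends to $W_0^{1,2}$ by density. As $\partial_\lambda\delta=-1$ and $\nabla_{||}\delta=0$, \eqref{harmless} gives
\begin{equation}\label{s4}
\Bigl|\iint\beta\cdot\nabla_{||}w\Bigr|\leq c\iint\delta|\nabla\beta||\nabla w|\leq c\,\cE^{1/2}.
\end{equation}

We combine \eqref{e0}, \eqref{s2}, \eqref{s3} and \eqref{s4}, and absorb the terms $c\,\cE^{1/2}$. The result is
$$\iint\varphi^2\partial_\lambda w\geq-c_1(1+|\kappa|L).$$
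An integration by parts in $\lambda$ completes the proof.
\end{proof}

\begin{remark}
Suppose that $A$ is independent of $\lambda$ and that $\cL v=0$ in $\{\lambda<0\}$. Then $v(x,\lambda-t)$ solves \eqref{model} with $\kappa=0$. In this case Lemma \ref{log}, used as in Step 2 of the next section, gives another proof of the $A_\infty$ theorem of \cite{HKMP}. This proof does not use the solution of the Kato square root problem.
\end{remark}

\section{A lower bound for parabolic measure on fronts}\label{sec5}

Throughout this section and the next, $A$ satisfies \eqref{ell} and \eqref{aut}, and $\Omega$ is a front domain with constant $M$.

\begin{lemma}\label{minor}
There are $r_0,\eta\in(0,1)$, depending only on $n$, $\Lambda$ and $M$, such that the following holds. If $Z\in\R^d$, $0<r\leq r_0$, and $E\subset\R^d$ is a Borel set with $|B(Z,2r)\setminus E|<\eta r^d$, then
$$\frac1r\int_0^r\omega^{Z_s}(E)\,ds\geq c^{-1}.$$
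\end{lemma}

\begin{proof}
By inner regularity we can assume that $E$ is compact. Then $1_E$ is a decreasing limit of continuous functions $f$ with $1_E\leq f\leq1$. It suffices to prove the lower bound for $u_f(P):=\int f\,d\omega^P$, uniformly in such $f$.

After a translation we have $Z=0$ and $\rho(0)=0$. We introduce new variables $X/r$ and $\pm t/r$, and keep the old names for all objects. The domain becomes $\{\rho(X)<t\}$, where $\rho$ is $M$-Lipschitz, and the equation becomes
$$\kappa\,\partial_tu=\dv A\nabla u,\qquad\kappa=\pm r.$$
We know that $|B(0,2)\setminus E|<\eta$, and we have to prove that $\int_0^1u_f(0,t)\,dt\geq c^{-1}$.

\smallskip

\noindent\emph{Step 1: an inscribed graph.} Put
$$\theta:=\frac1{4M},\qquad\tau:=\frac\theta{16},\qquad a:=\frac\theta{8M\sqrt d},\qquad\Delta:=(-a,a)^n.$$
By \eqref{front} $(ii)$ and a rotation we can assume that $\rho(0,l)\geq4\theta$ for some $l\in(0,1]$. Then
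\begin{equation}\label{geom}
|\rho|\leq\theta/2\ \mbox{ on }B(0,4\sqrt d\,a),\qquad\rho(x,l)\geq3\theta\ \mbox{ for }x\in\Delta.
\end{equation}
For $x\in\Delta$ and $\lambda\geq0$ we define
$$\tilde\rho(x,\lambda):=\tau\lambda+\max\Bigl\{\theta,\ \max_{0\leq\lambda'\leq\lambda}\bigl(\rho(x,\lambda')-\tau\lambda'\bigr)\Bigr\}.$$
This function is Lipschitz, $\tilde\rho\geq\rho$, and $\tau\leq\partial_\lambda\tilde\rho\leq M$. We have $\tilde\rho=\theta+\tau\lambda$ for $\lambda\leq a$, and $\partial_\lambda\tilde\rho=\tau$ on the open set $\{\tilde\rho>\rho\}$. The map
$$\Phi(x,\lambda):=(x,\tilde\rho(x,\lambda))$$
is bi-Lipschitz from $\Delta\times(0,\infty)$ onto $\Delta\times(\theta,\infty)$, with Jacobian $\partial_\lambda\tilde\rho$.

Let $T:=\Delta\times(2\theta,3\theta)$. By \eqref{geom}, $\Phi^{-1}(T)\subset\Delta\times(0,l)\subset B(0,2)$. Let
$$T_0:=T\cap\Phi\bigl(E\cap\{\tilde\rho=\rho\}\bigr).$$
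If we choose $\eta:=|T|/(16M)$, then
\begin{equation}\label{contact}
|T\setminus T_0|\leq\tau|\Delta|+M\eta=|T|/8.
\end{equation}

\smallskip

\noindent\emph{Step 2: application of Lemma \ref{log}.} Let $O:=\Delta\times(\theta,4\theta)\times(\theta,4\theta)$ and $\varphi:=\varphi_1(x,t)\varphi_2(\lambda)$. Here $\varphi_1\in C_0^\infty(T)$ is non-negative, with $\iint\varphi_1^2=1$ and $\varphi_1^2\leq2/|T|$. The function $\varphi_2\in C_0^\infty(\theta,4\theta)$ is non-negative, non-decreasing on $(\theta,\theta+\tau a)$, and equal to one on $[\theta+\tau a,3\theta]$. These choices depend only on $n$ and $M$. The function $S:=\partial_\lambda(\varphi^2)1_D$ is a bounded probability density, supported in $\Delta\times[\theta,\theta+\tau a]\times(2\theta,3\theta)$.

Let $\epsilon=\exp(-L)\in(0,1)$ and $h>0$, and put
$$u_h(X,t):=\epsilon+(1-\epsilon)\,u_f\bigl(\Phi^{-1}(X),t+h\bigr),\qquad(X,t)\in D\cap O.$$
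Since $\tilde\rho\geq\rho$, the points $(\Phi^{-1}(X),t+h)$ lie in a compact subset of $\{\rho<t\}$. Hence $\nabla u_h,\partial_tu_h\in L^2(D\cap O)$. Neither $A$ nor $\Phi$ depends on time. So $u_h$ solves an equation of the form \eqref{model}, in which $m$ is the Jacobian of $\Phi^{-1}$ and the ellipticity constant depends only on $n$, $\Lambda$ and $M$. Thus Lemma \ref{log} applies to $w_h:=-\log u_h$.

If $(x,t)\in T_0$, then $Y:=\Phi^{-1}(x,t)$ satisfies $\rho(Y)=t$ and $f(Y)=1$. By Lemma \ref{tail}, $w_h(x,t,t)\to0$ as $h\to0$. On $T\setminus T_0$ we use $w_h\leq L$ and \eqref{contact}. Letting $h\to0$ we obtain
$$\iint(-\log u_0)\,S\leq L/4+c_1(1+|\kappa|L)\leq L/2+c_1,$$
provided that $r_0\leq1/(4c_1)$. By Jensen's inequality, $\iint u_0S\geq\exp(-c_1)\epsilon^{1/2}$. With the choice $\epsilon:=\exp(-2c_1)/4$ the right hand side equals $2\epsilon$, and so
\begin{equation}\label{lower}
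\iint u_f\bigl(\Phi^{-1}(X),t\bigr)\,S(X,t)\,dXdt\geq\epsilon.
\end{equation}

\smallskip

\noindent\emph{Step 3: the Harnack inequality.} We also require that $r_0\leq\theta/2$. Let $t\in(2\theta,3\theta)$. By \eqref{geom}, the function $(X,t')\mapsto u_f(X,t+\kappa t')$ is a non-negative solution to $\partial_{t'}u=\dv A\nabla u$ in $B(0,4\sqrt d\,a)\times(-2,2)$. Hence $u_f(X,t)\leq c\,u_f(0,t+\kappa)$ for $|X|\leq\sqrt d\,a$. On the support of $S$ we have $|\Phi^{-1}(X)|\leq\sqrt d\,a$. So \eqref{lower} gives
$$\epsilon\leq c\int_{2\theta}^{3\theta}u_f(0,t+\kappa)\,dt\leq c\int_0^1u_f(0,t)\,dt.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{th2} and Theorem \ref{th3}}\label{sec6}

\subsection{Proof of Theorem \ref{th2}}
Let $E\subset\R^d$ be a Borel set and let $s'>0$. By \eqref{aut} and (P1), the function $U(X,t):=\omega^{(X,t\pm s')}(E)$ is a non-negative solution in $\{\rho<\pm t+s'\}$, which is a neighbourhood of $\overline\Omega$. By (P2),
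$$\int\omega^{Z_{s'}}(E)\,d\omega^{Y_s}(Z)\leq\omega^{Y_{s+s'}}(E).$$
Fix $Y$ and $0<r\leq1$, and write $\mu:=\mu_r^Y$. Integrating in $s$ as in \eqref{mu} we get
\begin{equation}\label{excess}
\int\omega^{Z_{s'}}(E)\,d\mu(Z)\leq\exp(s'/r)\,\mu(E).
\end{equation}
Let $B$ be a ball of radius $\varrho\leq r_0r$ and suppose that $|3B\setminus E|<\eta\varrho^d$. Then Lemma \ref{minor} applies, at scale $\varrho$, to every $Z\in B$. Averaging \eqref{excess} over $s'\in(0,\varrho)$ we conclude that
\begin{equation}\label{ample}
|3B\setminus E|<\eta\varrho^d\quad\Longrightarrow\quad\mu(B)\leq c\,\mu(E).
\end{equation}

Let $k$ be the density of the absolutely continuous part of $\mu$, and let $\Sigma$ be a Borel set of measure zero which carries the singular part. We apply \eqref{ample} to
$$E:=\Bigl\{Z\in3B\setminus\Sigma:\ k(Z)^{1/2}\leq\frac2{\eta\varrho^d}\int_{3B}k^{1/2}\Bigr\}.$$
This set is admissible by Chebyshev's inequality. Since $\mu(E)=\int_Ek$, we obtain
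\begin{equation}\label{weak}
\frac{\mu(B)}{|B|}\leq c\Bigl(\fint_{3B}k^{1/2}\Bigr)^2\leq c\fint_{3B}k.
\end{equation}
Regard the two outer terms as functions of the centre of $B$, and let $\varrho\to0$. They converge weakly to $\mu$ and to $ck\,dZ$. Hence $\mu\leq ck\,dZ$, which shows that $\mu=k\,dZ$.

The first inequality in \eqref{weak} is now a weak reverse H\"older inequality for $k^{1/2}$, with exponents $2$ and $1$, on all balls of radius at most $r_0r$. By Gehring's lemma, in the form given in \cite[Chapter V]{G}, the exponent $2$ can be increased to $2p$ for some $p=p(n,\Lambda,M)>1$. After a covering argument this gives \eqref{rh} $(i)$ for all balls of radius at most $r$. We then cover $\R^d$ by balls $B$ of radius $r$ whose doubles have bounded overlap. As $\mu(\R^d)\leq1$,
$$\int k^p\leq c\,r^{d(1-p)}\sum_B\mu(2B)^p\leq c\,r^{d(1-p)}.$$
This is \eqref{rh} $(ii)$.

Let $P=(Y,t)\in\Omega$. By the Harnack inequality, $\omega^P\leq c_P\,\omega^{(Y,t')}$ for all $t'$ in some interval of times slightly later than $t$. Hence $\omega^P\leq c_P\,\mu_1^Y$. It follows that $\omega^P$ has a density $K(P,\cdot)\in L^p$, with norm locally bounded in $P$. In particular sets of measure zero are null. Conversely, if $|E|>0$, then Lemma \ref{minor} applies at a point of density of $E$ and shows that $E$ is not null.\qed

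\subsection{Proof of Theorem \ref{th3}}
Let $\alpha$ be as in Lemma \ref{tail} and put $q_0:=\max\{p/(p-1),2d/\alpha\}$. The kernels $K(P,\cdot)$ are bounded in $L^1\cap L^p$, locally uniformly in $P$. Hence $u$ is a locally uniform limit of solutions with bounded data, and so it is a solution.

Fix $Y$ and $r\leq1$, and cover $\R^d$ by balls $B$ of radius $r$ as above. By H\"older's inequality and \eqref{rh} $(i)$,
$$\frac1r\int_0^r|u(Y_s)|\,ds\leq c\int|f|\,d\mu_r^Y\leq c\sum_B\mu_r^Y(2B)\Bigl(\fint_B|f|^{q_0}\Bigr)^{1/q_0}.$$
Consider, for $j\geq0$, the balls with $2^jr\leq r+\operatorname{dist}(Y,B)<2^{j+1}r$. For these balls the sum of $\mu_r^Y(2B)$ is at most $c2^{-j\alpha}$, by Lemma \ref{tail} $(ii)$. For each of them
$$\fint_B|f|^{q_0}\leq c\,2^{jd}\mathcal M(|f|^{q_0})(Y),$$
where $\mathcal M$ is the Hardy--Littlewood maximal operator on $\R^d$. Since $d/q_0\leq\alpha/2$ we can sum in $j$, and we get
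$$N_\ast u\leq c\,\mathcal M(|f|^{q_0})^{1/q_0}.$$
This proves the estimate for $q>q_0$. For continuous $f$ with compact support, the convergence to the data holds everywhere by Lemma \ref{tail}. The general case follows by density and the maximal estimate.\qed

\section{Proof of Theorem \ref{th1} and Corollary \ref{cor}}\label{sec7}

The passage to time-dependent coefficients rests on the following lemma, which is proved in subsection \ref{secpert}. It allows us to freeze the coefficients, at each point $X$, at the time when the boundary passes through $X$.

\begin{lemma}\label{pert}
Let $\Omega=\{\rho(X)<\pm t\}$, where $\rho$ is Lipschitz and its derivative in some fixed direction is bounded from below by a positive constant. Let $A$ satisfy \eqref{ell} and \eqref{dini}. Then the operators with coefficients $A(X,t)$ and $A(X,\pm\rho(X))$ have the same null sets in $\partial\Omega$.
\end{lemma}

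A set $\Omega$ as in Lemma \ref{pert} is a front domain, and the matrix $A(X,\pm\rho(X))$ satisfies \eqref{aut}. By Theorem \ref{th2} and Lemma \ref{pert}, the null sets for $\cH$ and such a domain are exactly the sets with $\sigma(E)=0$.

\begin{proof}[Proof of Theorem \ref{th1}]
Given a sign and $\xi\in\mathbb Q^d\setminus\{0\}$, let
$$h(X):=\xi\cdot X+|\xi||X|/2,\qquad\mathcal C:=\{(X,t):h(X)<\pm t\}.$$
Given also a rational $r>0$, consider the points $Z\in\partial\Omega$ such that
\begin{equation}\label{cones}
(Z+\mathcal C)\cap B(Z,r)\subset\Omega,\qquad(Z-\mathcal C)\cap B(Z,r)\cap\Omega=\emptyset.
\end{equation}
They form a closed set. Every $Z\in\partial_m\Omega$ satisfies \eqref{cones} for some choice of these data. Indeed, take the sign of $\nu_t$, and take $\xi$ so close to $-\nu'/|\nu_t|$ that $W\cdot\nu>0$ on $\overline{\mathcal C}\setminus\{0\}$. Hence $\partial_m\Omega$ is covered by countably many non-empty compact sets $F\subset\partial\Omega$, each with fixed data, such that \eqref{cones} holds on $F$ and $F$ has diameter less than $r/2$. It suffices to consider a Borel subset $E$ of one such $F$.

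Define
$$\rho_1(X):=\min_{(Y,s)\in F}\bigl(\pm s+h(X-Y)\bigr),\qquad\rho_2(X):=\max_{(Y,s)\in F}\bigl(\pm s-h(Y-X)\bigr),$$
and let $\Omega_i:=\{\rho_i<\pm t\}$. Both functions are Lipschitz, with derivative at least $|\xi|/2$ in the direction of $\xi$. So the null sets for $\cH$ and $\Omega_i$ are the sets of $\sigma$-measure zero.

We have $\Omega_1=F+\mathcal C$, and $\Omega_2$ is the interior of the complement of $F-\mathcal C$. Let $V$ be the open $r/2$-neighbourhood of $F$. By \eqref{cones},
$$\Omega_1\cap V\subset\Omega,\qquad\Omega\cap V\subset\Omega_2.$$
Since $F\subset\partial\Omega\cap\overline{\Omega_1}$ and $F\cap\Omega_2=\emptyset$, it follows that $F\subset\partial\Omega_1\cap\partial\Omega_2$. We now use Lemma \ref{local} twice. If $\sigma(E)=0$, then $E$ is null for $\Omega_2$, and hence for $\Omega$. If $E$ is null for $\Omega$, then it is null for $\Omega_1$, and hence $\sigma(E)=0$.
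\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The antisymmetric matrix
\begin{equation}\label{J}
J_{ij}(X):=(X_iv_j-v_iX_j)/n
\end{equation}
satisfies $\dv(J\nabla u)=v\cdot\nabla u$. In the variables $(X-tv,t)$ the operator $\cH$ therefore becomes the operator with coefficients $A(X+tv,t)+J(X)$. The half-space becomes $\{\lambda+tv_{n+1}>0\}$, whose whole boundary is moving. If $J$ is cut off outside a large ball, then the new coefficients satisfy \eqref{ell} and \eqref{dini}. The corollary follows from Theorem \ref{th1}, because being null is a local property.
\end{proof}

\subsection{Proof of Lemma \ref{pert}}\label{secpert}
Constants in this proof may depend on $\rho$ and on the number $R$ below. After a rotation, $\Omega=\{\lambda<\psi(x,t)\}$ with $\psi$ Lipschitz in $(x,t)$. We take $\psi(x,t)-\lambda$ as a new variable $\lambda$. Then $\Omega$ becomes $\R^{n+2}_+$, and the two operators, taken in either order, become
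$$\cH_i=\partial_t+(\partial_t\psi)\,\partial_\lambda-\dv A_i\nabla,\qquad i=0,1.$$
The matrices $A_i$ are uniformly elliptic and $|A_1-A_0|\leq c\,\varpi(c\lambda)$. The drift is bounded and divergence free.

Let $F\subset\partial\R^{n+2}_+$ be compact and null for $\cH_1$. It suffices to show that $F$ is null for $\cH_0$. For a large $R$ we let
$$U:=(-R,R)^n\times(0,R)\times(-R,R),\qquad U':=(-\tfrac R2,\tfrac R2)^n\times(0,1)\times(-\tfrac R2,\tfrac R2),$$
so that $F$ lies in the interior of the bottom face of $U'$. By Lemma \ref{local} we can work in $U$, and we can assume that $A_1=A_0$ outside $U'$. Let $\omega_i^P$ be the parabolic measures in $U$. For smooth data they represent the usual energy solutions.

Let $g$ be the energy solution to $\cH_0^\ast g=1$ in $U$ which vanishes on the lateral boundary and for $t=R$. It is bounded and positive. We claim that
\begin{equation}\label{fisher}
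I:=\iint_{U'}\varpi(c\lambda)^2\,\frac{|\nabla g|^2}g\,dXdt<\infty.
\end{equation}
Cover $U'$ by parabolic cubes $W$ of size $l\approx\lambda$, such that the cubes $4W$ lie in $U$ and have bounded overlap. Let $\zeta$ be a cut-off function for $W$ supported in $2W$. Since $g$ is a positive supersolution, testing with $\zeta^2g^{-1/2}$ gives
$$\iint_Wg^{-3/2}|\nabla g|^2\leq c\,l^{-2}\iint_{2W}g^{1/2}.$$
By local boundedness, $\sup_{2W}g\leq c\fint_{4W}g+c\,l^2$. Therefore
\begin{equation}\label{whit}
\iint_W\frac{|\nabla g|^2}g\leq c\,l^{-2}|W|\sup_{2W}g\leq c\iint_{4W}\bigl(l^{-2}g+1\bigr).
\end{equation}

Next let $0<r\leq R$. By duality, $\iint_{U\cap\{\lambda<r\}}g=\iint_Uz_r$, where $z_r$ solves $\cH_0z_r=1_{\{\lambda<r\}}$ with zero data. The value $z_r(P)$ is the expected time which the path from $P$ spends in $\{\lambda<r\}$ before it leaves $U$. By (P4), applied in the original variables, a path which starts in this layer leaves $U$ within time $r^2$ with probability at least $1/c$. The strong Markov property gives $z_r\leq cr^2$, and so $\iint_{U\cap\{\lambda<r\}}g\leq cr^2$. Summing \eqref{whit} over dyadic layers we obtain
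$$I\leq c\sum_{k\geq0}\varpi(c2^{-k})^2.$$
This is finite by \eqref{dini}, which proves \eqref{fisher}.

Now let $f$ be smooth on $\overline U$ with $\exp(-L)\leq f\leq1$. Let $u$ solve $\cH_1u=0$ in $U$ with data $f$, and let $w_0$ solve $\cH_0w_0=0$ in $U$ with data $-\log f$. Put $w:=-\log u$. Then $w-w_0$ is bounded, has zero data, and satisfies
$$\cH_0(w-w_0)=\dv\bigl((A_1-A_0)\nabla w\bigr)-A_1\nabla w\cdot\nabla w.$$
We test this equation with $g$. This is justified by taking Steklov averages in time, as $g$ and $w-w_0$ are bounded and have finite energy. We get
$$\iint_U(w-w_0)=-\iint_U(A_1-A_0)\nabla w\cdot\nabla g-\iint_Ug\,A_1\nabla w\cdot\nabla w\leq cI,$$
with $c$ independent of $f$ and $L$.

Let $f$ decrease to the function which equals $1$ on $F$ and $\exp(-L)$ elsewhere. Since $F$ is null for $\cH_1$, we have $w(P)\to L$, while $w_0(P)\to L(1-\omega_0^P(F))$. Hence
$$L\iint_U\omega_0^P(F)\,dP\leq cI$$
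for every $L$. Thus $\omega_0^P(F)=0$ for almost every $P$, and by continuity for every $P\in U$.\qed

\subsection{Proof of the statements in Remark \ref{sharp}}\label{secsharp}
It is enough to take $n=1$, since variables can be added. By \cite{CFK} or \cite{MM} there is a uniformly continuous elliptic matrix $a(X)$ on $\R^2$ whose elliptic measure in $\{\lambda>0\}$ is singular. The spatial exit position of the associated diffusion is distributed according to this measure. So the parabolic measure of $\R^3_+$ is carried by a set $\Sigma\times\R$ with $|\Sigma|=0$. This proves (a).

For (b), let $J$ be as in \eqref{J} with $v=e$. Let $J_R$ be a compactly supported, Lipschitz, antisymmetric matrix which equals $J$ for $|X|<R$. The matrix $A(X,t):=(a-J_R)(X-te)$ is uniformly continuous. In the variables $(X-te,t)$ the domain $\{\lambda>t\}$ becomes $\R^3_+$, and for $|X|<R$ the operator becomes $\partial_t-\dv a\nabla$. So (b) follows from (a) and Lemma \ref{local}, if $R$ is large.

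For (c), suppose that such an estimate held for $\Omega=\{\lambda>t\}$, all $A$ and all small cubes. Apply it to the matrix $a(X/r)$ and the cube of size $r$ centred at the origin, and rescale parabolically. We get a bound, uniform in $r$, for the $L^p$-norm on the unit cube of the Poisson kernel of $\partial_t-\dv a\nabla$ in $\{\lambda>rt\}$. By (P4), a path which reaches $\{\lambda=0\}$ enters $\{\lambda<0\}$ immediately, with probability one. Hence the exit points from $\{\lambda>rt\}$ converge almost surely, as $r\to0$, to the exit point from $\R^3_+$. The parabolic measure of $\R^3_+$ would then have an $L^p$ density on the unit cube, which contradicts its singularity.\qed

\begin{thebibliography}{HKMP}

\bibitem[AK]{AK} S. Armstrong and T. Kuusi, \emph{Elliptic homogenization from qualitative to quantitative}, arXiv:2210.06488.

\bibitem[AKM]{AKM} S. Armstrong, T. Kuusi and J.-C. Mourrat, \emph{Quantitative stochastic homogenization and large-scale regularity}, Grundlehren Math. Wiss. 352, Springer, 2019.

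\bibitem[A]{A} D. G. Aronson, \emph{Non-negative solutions of linear parabolic equations}, Ann. Scuola Norm. Sup. Pisa (3) 22 (1968), 607--694.

\bibitem[AEN1]{AEN1} P. Auscher, M. Egert and K. Nystr\"om, \emph{The Dirichlet problem for second order parabolic operators in divergence form}, J. \'Ec. polytech. Math. 5 (2018), 407--441.

\bibitem[AEN2]{AEN2} P. Auscher, M. Egert and K. Nystr\"om, \emph{$L^2$ well-posedness of boundary value problems for parabolic systems with measurable coefficients}, J. Eur. Math. Soc. 22 (2020), 2943--3058.

\bibitem[BL]{BL} B. Bennewitz and J. L. Lewis, \emph{On weak reverse H\"older inequalities for nondoubling harmonic measures}, Complex Var. Theory Appl. 49 (2004), 571--582.

\bibitem[BEFS]{BEFS} S. Bortz, M. Egert, S. Ferris and O. Saari, \emph{The parabolic Dini-$\beta$ condition and absolute continuity of surface and caloric measure}, arXiv:2608.23240.

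\bibitem[CFK]{CFK} L. A. Caffarelli, E. B. Fabes and C. E. Kenig, \emph{Completely singular elliptic-harmonic measures}, Indiana Univ. Math. J. 30 (1981), 917--924.

\bibitem[CNS]{CNS} A. J. Castro, K. Nystr\"om and O. Sande, \emph{Boundedness of single layer potentials associated to divergence form parabolic equations with complex coefficients}, Calc. Var. Partial Differential Equations 55 (2016), Art. 124.

\bibitem[D]{D} B. E. J. Dahlberg, \emph{Estimates of harmonic measure}, Arch. Rational Mech. Anal. 65 (1977), 275--288.

\bibitem[DJ]{DJ} G. David and D. Jerison, \emph{Lipschitz approximation to hypersurfaces, harmonic measure, and singular integrals}, Indiana Univ. Math. J. 39 (1990), 831--845.

\bibitem[DPU]{DPU} M. Dindo\v s, J. Pipher and M. Ulmer, \emph{The $L^p$ regularity problem for parabolic operators with transversally independent coefficients}, arXiv:2509.06627.

\bibitem[FJK]{FJK} E. B. Fabes, D. S. Jerison and C. E. Kenig, \emph{Necessary and sufficient conditions for absolute continuity of elliptic-harmonic measure}, Ann. of Math. (2) 119 (1984), 121--141.

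\bibitem[FS]{FS} E. Fabes and S. Salsa, \emph{Estimates of caloric measure and the initial-Dirichlet problem for the heat equation in Lipschitz cylinders}, Trans. Amer. Math. Soc. 279 (1983), 635--650.

\bibitem[FKP]{FKP} R. Fefferman, C. E. Kenig and J. Pipher, \emph{The theory of weights and the Dirichlet problem for elliptic equations}, Ann. of Math. (2) 134 (1991), 65--124.

\bibitem[G]{G} M. Giaquinta, \emph{Multiple integrals in the calculus of variations and nonlinear elliptic systems}, Ann. of Math. Stud. 105, Princeton Univ. Press, 1983.

\bibitem[HKMP]{HKMP} S. Hofmann, C. Kenig, S. Mayboroda and J. Pipher, \emph{Square function/non-tangential maximal function estimates and the Dirichlet problem for non-symmetric elliptic operators}, J. Amer. Math. Soc. 28 (2015), 483--529.

\bibitem[HL]{HL} S. Hofmann and J. L. Lewis, \emph{The Dirichlet problem for parabolic operators with singular drift terms}, Mem. Amer. Math. Soc. 151 (2001), no. 719.

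\bibitem[JK]{JK} D. S. Jerison and C. E. Kenig, \emph{The Dirichlet problem in nonsmooth domains}, Ann. of Math. (2) 113 (1981), 367--382.

\bibitem[KW]{KW} R. Kaufman and J.-M. Wu, \emph{Parabolic measure on domains of class Lip $1/2$}, Compositio Math. 65 (1988), 201--207.

\bibitem[KKPT]{KKPT} C. Kenig, H. Koch, J. Pipher and T. Toro, \emph{A new approach to absolute continuity of elliptic measure, with applications to non-symmetric equations}, Adv. Math. 153 (2000), 231--298.

\bibitem[KP]{KP} C. E. Kenig and J. Pipher, \emph{The Dirichlet problem for elliptic equations with drift terms}, Publ. Mat. 45 (2001), 199--217.

\bibitem[LM]{LM} J. L. Lewis and M. A. M. Murray, \emph{The method of layer potentials for the heat equation in time-varying domains}, Mem. Amer. Math. Soc. 114 (1995), no. 545.

\bibitem[MM]{MM} L. Modica and S. Mortola, \emph{Construction of a singular elliptic-harmonic measure}, Manuscripta Math. 33 (1980), 81--98.

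\bibitem[Mo]{Mo} J. Moser, \emph{A Harnack inequality for parabolic differential equations}, Comm. Pure Appl. Math. 17 (1964), 101--134.

\bibitem[M]{M} M. Mourgoglou, \emph{On the $L^p$-Neumann problem for divergence form elliptic equations in the upper half-space}, arXiv:2611.24808.

\bibitem[N1]{N1} K. Nystr\"om, \emph{The Dirichlet problem for second order parabolic operators}, Indiana Univ. Math. J. 46 (1997), 183--245.

\bibitem[N2]{N2} K. Nystr\"om, \emph{Solvability of the $L^2$ Dirichlet problem for parabolic operators with spatially periodic coefficients}, arXiv:2609.11626.

\bibitem[S]{S} G. Savar\'e, \emph{Parabolic problems with mixed variable lateral conditions: an abstract approach}, J. Math. Pures Appl. 76 (1997), 321--351.

\bibitem[X]{X} \emph{A counterexample to the global $L^2$ Dirichlet estimate for parabolic equations with symmetric coefficients}, preprint, arXiv:2612.14813.

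\end{thebibliography}

\end{document}
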